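\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Lead}{\mathrm{Lead}}

\begin{document}
\title[A short proof of Kasatani's theorem]
{A short proof of Kasatani's theorem on the polynomial representation
of the double affine Hecke algebra of type $(C^\vee_n,C_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
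Kasatani described the polynomial representation of the double affine
Hecke algebra of type $(C^\vee_n,C_n)$ along each hypersurface of
parameters where it can degenerate. We give a short proof of his theorem.
The ideal defined by the wheel condition is determined by leading
monomials. Irreducibility in the non-semisimple cases is proved by
localizing at a common zero of a subrepresentation. The poles of the
non-symmetric Koornwinder polynomials are cancelled by taking logarithms
of the operators $Y_j$. No evaluation formula, dimension estimate or
explicit chain of intertwiners is needed.
\end{abstract}

\maketitle

\section{Introduction}

Cherednik used the action of the double affine Hecke algebra (DAHA) on
Laurent polynomials to prove Macdonald's conjectures for reduced root
systems \cite{Ch1}. The theory for the non-reduced type $(C^\vee_n,C_n)$
is due to Noumi \cite{No}, Sahi \cite{Sa} and Stokman \cite{St}. For
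generic values of the six parameters $q,t,a^*,b^*,c^*,d^*$, the polynomial
representation is irreducible. It is also \emph{$Y$-semisimple}: the
commuting operators $Y_1,\ldots,Y_n$ have a basis of joint eigenfunctions,
the non-symmetric Koornwinder polynomials $E_\lambda$.

Kasatani \cite{Ka2} determined how these properties fail. Let $n\geq2$.
The relevant Laurent polynomials in the parameters are the following,
where $r\geq2$, $\theta(+1)=1$ and $\theta(-1)=0$:
\begin{align}
&t^{(k+1)/m}q^{(r-1)/m}-\omega_m &&(0\leq k+1\leq n),\label{tq}\\
&t^{k+1}q^{r-1}a^{*2}-1 &&(0\leq k+1\leq 2n-2),\label{aa}\\
&t^{n-i}q^{r-1}a^*b^{*\pm1}-1 &&(1\leq i\leq n),\label{ab}\\
&t^{n-i}q^{r-1-\theta(\pm1)}a^*c^{*\pm1}-1 &&(1\leq i\leq n),\label{ac}\\
&t^{n-i}q^{r-1-\theta(\pm1)}a^*d^{*\pm1}-1 &&(1\leq i\leq n).\label{ad}
\end{align}
In \eqref{tq}, $m=\gcd(k+1,r-1)$ and $\omega_m$ is a primitive $m$-th root
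of unity. As in \cite{Ka2}, an \emph{exclusive specialization} is the
passage to the function field $\K_s$ of the hypersurface $s=0$, where $s$
is an irreducible factor of one of these polynomials. We write $P^s$ for
the polynomial representation over $\K_s$.

\begin{thm}[Kasatani]\label{main}
(i) If none of \eqref{tq}--\eqref{ad} vanishes under a specialization,
then the polynomial representation is irreducible and $Y$-semisimple.

(ii) For each exclusive specialization there are numbers
$m_{\lambda\mu}\in\Q$, given by an explicit recursion, such that the
polynomials
\begin{equation}\label{mod}
\bar E_\lambda=E_\lambda+\sum_{\mu\prec\lambda}
m_{\lambda\mu}\frac{\chi(E_\lambda)}{\chi(E_\mu)}E_\mu
\qquad(\lambda\in\Z^n)
\end{equation}
are regular at $s=0$ and specialize to a basis of $P^s$. Here $\chi$ is the
evaluation map of \S\ref{sec:int}, and only those $\mu$ occur whose
$Y$-eigenvalues agree with those of $\lambda$ at $s=0$.

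(iii-1) In the case \eqref{tq} with $k+1\geq2$, $P^s$ is reducible, and it
is $Y$-semisimple if and only if $k+1=n$. The wheel conditions define
subrepresentations $0\neq I_1\subsetneq\cdots\subsetneq I_N\neq P^s$, where
$N=\lfloor n/(k+1)\rfloor$. The first of them is irreducible and
$Y$-semisimple, and the $E_\lambda$ with $\lambda$ admissible form a basis
of it.

(iii-2) In the case \eqref{tq} with $k+1=1$ and in the case \eqref{aa},
$P^s$ is irreducible but not $Y$-semisimple.

(iii-3) In the cases \eqref{ab}--\eqref{ad}, $P^s$ is $Y$-semisimple and
has exactly one non-zero proper subrepresentation. For the plus sign, this
is the ideal of an explicit grid of points.

(iii-4) In the case \eqref{tq} with $k+1=0$, $P^s$ is reducible and
$Y$-semisimple. It has subrepresentations $V_{\geq\mu}$, indexed by the
partitions of length $\leq n$, with $V_{\geq\mu}\subset V_{\geq\nu}$ if and
only if $\mu\geq\nu$ in the dominance ordering. The successive quotients of
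this family are irreducible and mutually isomorphic. Every irreducible
subquotient of $P^s$ is finite dimensional.
\end{thm}

The isomorphism statement in (iii-4) is the one formulated in
\cite[\S4.9]{Ka2}. The introduction of \cite{Ka2} speaks of all irreducible
subquotients, but taken literally that is false (Remark \ref{rem:q}).

The purpose of this paper is to give a simpler proof of Theorem
\ref{main}. We label $\Z^n$ by the alcoves in the dominant chamber. The
zeros and poles of the intertwiners then lie on walls, and the
combinatorics of \cite{Ka2} reduces to convexity. The three difficult
points are treated as follows.

For (iii-1), the proof in \cite{Ka2} combines the evaluation formula and
the duality relations with a dimension estimate modelled on
\cite[\S5]{Ka1}. We show directly that a non-admissible leading exponent
could be moved to a partition with $k+1$ equal parts. A polynomial with
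such a leading exponent cannot vanish on a wheel.

For (iii-2), the proof in \cite{Ka2} builds long chains of modified
polynomials, case by case. We regard a subrepresentation as an ideal and
study one of its zeros. In the case \eqref{aa} the zero propagates to a
Zariski dense set. In the case $tq^{r-1}=1$, divided differences produce a
unit in the localized ideal.

For (ii), the polynomials \eqref{mod} and their recursion are Kasatani's.
We replace his interpolation operators and the analysis of their poles by
the remark that $1-M$ and $\log M$ differ by a unit.

Several ideas come from earlier work. The wheel condition originates in
\cite{FJMM}, and invariant vanishing ideals are studied in
\cite{Ka1,Ka2,FS}. For rational Cherednik algebras, the question of when
the socle is a vanishing ideal is studied in \cite{Gr}. Regions on which
the intertwiners are invertible are the clans of \cite{VV}. For reduced
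root systems, Cherednik \cite{Ch2} constructed non-semisimple Macdonald
polynomials and a canonical semisimple submodule. Etingof \cite{Et} decided
reducibility for the degenerate DAHA by localizing at a zero of a
subrepresentation; our use of this idea does not need rational Cherednik
algebras. Completing and taking logarithms is in the spirit of Lusztig's
passage to graded Hecke algebras \cite{Lu}.

We use no result of \cite{Ka1,Ka2}. Besides standard facts on alcoves and
the Bruhat order \cite{Hu}, we quote the construction of the
representation, two facts for generic parameters (Propositions
\ref{prop:tri} and \ref{prop:dual}), and Demazure's identity \eqref{dem}.

Section 2 fixes the notation and tabulates the walls. Section 3 proves (i),
(ii) and all the assertions on $Y$-semisimplicity of $P^s$. Section 4
treats the subrepresentations in each case. Throughout, we put $\ell=r-1$.

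\section{Notations and basic properties}

\subsection{The double affine Hecke algebra}

Let $\mathcal A$ be the ring of complex Laurent polynomials in
$q^{1/2},t^{1/2},t_0^{1/2},t_n^{1/2},u_0^{1/2},u_n^{1/2}$. Let $\K$ be its
field of fractions and $P=\K[x_1^{\pm1},\ldots,x_n^{\pm1}]$. Monomials in
the parameters are allowed to carry a sign. Put
\[
a=t_n^{1/2}u_n^{1/2},\quad b=-t_n^{1/2}u_n^{-1/2},\quad
c=q^{1/2}t_0^{1/2}u_0^{1/2},\quad d=-q^{1/2}t_0^{1/2}u_0^{-1/2}.
\]
The involution $*$ of $\K$ exchanges $t_0^{1/2}$ and $u_n^{1/2}$ and fixes
the other generators. It fixes $ab$, $ac$ and $ad$.

The affine roots are the affine functions
$\pm\epsilon_i\pm\epsilon_j+m\delta$ (short, $i\neq j$) and
$\pm2\epsilon_i+m\delta$ (long) on $\R^n$, where $m\in\Z$ and $\delta$ is
the constant $1$. Put $\alpha^\vee=\alpha$ for short roots and
$\alpha^\vee=\alpha/2$ for long roots. The zero sets of the roots are the
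\emph{walls}, and they cut $\R^n$ into \emph{alcoves}. The positive roots
are those positive on the alcove $A_0=\{\frac12>v_1>\cdots>v_n>0\}$. The
simple roots are $\alpha_0=\delta-2\epsilon_1$,
$\alpha_i=\epsilon_i-\epsilon_{i+1}$ $(0<i<n)$ and $\alpha_n=2\epsilon_n$.

The affine Weyl group $W=\langle s_0,\ldots,s_n\rangle=W_0\ltimes\Z^n$
acts simply transitively on the alcoves. It acts on $P$ by
$wx^\alpha=x^{w\alpha}$, where $x^\delta=q$. We write $\bar s_i$ for the
linear part of $s_i$. Define
\[
N_\alpha=\begin{cases}
1-tx^\alpha&(\alpha\text{ short}),\\
(1-ax^{\alpha/2})(1-bx^{\alpha/2})&(\alpha\text{ long},\ \alpha(0)\text{ even}),\\
(1-q^{-1/2}cx^{\alpha/2})(1-q^{-1/2}dx^{\alpha/2})
&(\alpha\text{ long},\ \alpha(0)\text{ odd}),
\end{cases}
\]
so that $wN_\alpha=N_{w\alpha}$. With $t_1=\cdots=t_{n-1}=t$, put
\begin{equation}\label{T}
T_i=t_i^{1/2}+G_i\,(s_i-1),\qquad
G_i=t_i^{-1/2}\frac{N_{\alpha_i}}{1-x^{\alpha_i}}\qquad(0\leq i\leq n).
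\end{equation}
These operators satisfy $T_i-T_i^{-1}=t_i^{1/2}-t_i^{-1/2}$. The DAHA $\HH$
acts faithfully on $P$ and is generated by the $T_i$ and the $x_j^{\pm1}$
\cite[\S3]{Sa}. So a subrepresentation is an ideal stable under
$T_0,\ldots,T_n$. Put
\begin{align*}
Y_j&=T_j\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0T_1^{-1}\cdots T_{j-1}^{-1},\\
U_n&=x_1^{-1}T_0Y_1^{-1}=x_1^{-1}T_1^{-1}\cdots T_n^{-1}\cdots T_1^{-1}.
\end{align*}

\subsection{The non-symmetric Koornwinder polynomials}

Let $\CC=\{v_1>\cdots>v_n>0\}$ be the dominant chamber, and fix
$\eta\in A_0$. For $\lambda\in\Z^n$, let $w_\lambda\in W_0$ be the element
with $w_\lambda^{-1}(\lambda+\eta)\in\CC$. It is the shortest element
carrying the partition $\lambda^+\in W_0\lambda$ to $\lambda$. Put
\[
v(\lambda)=w_\lambda^{-1}(\lambda+\eta),\qquad
A_\lambda=w_\lambda^{-1}(\lambda+A_0).
\]
Then $\lambda\mapsto A_\lambda$ is a bijection from $\Z^n$ onto the set of
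alcoves in $\CC$. For $\Omega\subset\CC$, we write $\lambda\in\Omega$ to
mean $v(\lambda)\in\Omega$. By convention $v_{n+1}=0$, and likewise for
partitions.

Let $\gamma_p=t^{n-p}a^*$. The \emph{weight} $y(\lambda)$ is defined by
\[
y(\lambda)_j=q^{\lambda_j}\gamma_p^{\sigma}
\qquad\text{if }w_\lambda\epsilon_p=\sigma\epsilon_j,\ \sigma=\pm1 .
\]
In the same notation, $v(\lambda)_p=|\lambda_j|+\sigma\eta_j$. We abbreviate
$g(y(\lambda))$ to $g(\lambda)$.

We write $\mu\leq\lambda$ if
$\mu_1+\cdots+\mu_p\leq\lambda_1+\cdots+\lambda_p$ for all $p$. We write
$\mu\preceq\lambda$ if $\mu^+<\lambda^+$, or if $\mu^+=\lambda^+$ and
$\mu\leq\lambda$. In that case $\mu$ lies in the convex hull of
$W_0\lambda$, so $\|\mu\|\leq\|\lambda\|$ for the Euclidean norm.

\begin{prop}[triangularity, {\cite{No}, \cite[\S4]{St}}]\label{prop:tri}
The $Y_j$ commute, and $Y_jx^\lambda-y(\lambda)_jx^\lambda$ is a combination
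of the $x^\mu$ with $\mu\prec\lambda$.
\end{prop}

The weights are distinct in $\K^n$. Hence there is a unique joint
eigenfunction $E_\lambda\in x^\lambda+\sum_{\mu\prec\lambda}\K x^\mu$ of
weight $y(\lambda)$.

\subsection{The intertwiners}\label{sec:int}

\begin{prop}[duality, {\cite[\S4, \S7]{Sa}}]\label{prop:dual}
The involution $*$ extends to an anti-involution of $\HH$ with
$x_j^*=Y_j^{-1}$, $T_0^*=U_n$ and $T_i^*=T_i$ for $1\leq i\leq n$.
\end{prop}

Put $T_i'=(T_i-t_i^{1/2})^*$. The $T_i'$ and the $Y_j^{\pm1}$ generate
$\HH$, by formulas with coefficients in $\mathcal A$. The dual of $G_i$ is
$C_i(Y)$, where
\begin{align*}
C_i&=t^{-1/2}\frac{1-tz_i}{1-z_i},&z_i&=y_{i+1}/y_i\quad(0<i<n),\\
C_n&=t_n^{-1/2}\frac{(1-a^*z_n)(1-b^*z_n)}{1-z_n^2},&z_n&=y_n^{-1},\\
C_0&=u_n^{-1/2}\frac{(1-q^{-1/2}c^*z_0)(1-q^{-1/2}d^*z_0)}{1-z_0^2},
&z_0&=q^{1/2}y_1 .
\end{align*}
On the variables $y$, the group $W_0$ acts as usual and $s_0$ acts by
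$y_1\mapsto q^{-1}y_1^{-1}$. Thus $s_iz_i=z_i^{-1}$. The intertwiner
$\phi_i=T_i'+C_i(Y)$ is the dual of $G_is_i$. Dualizing the evident
identities for \eqref{T}, we get, for every Laurent polynomial $g$,
\begin{gather}
g(Y)T_i'=T_i'\,(s_ig)(Y)+\bigl(C_i\cdot(s_ig-g)\bigr)(Y),\label{lus}\\
g(Y)\phi_i=\phi_i\,(s_ig)(Y),\qquad
\phi_i^2=(C_i\cdot s_iC_i)(Y).\label{phi}
\end{gather}

The dot action of $W$ on $\Z^n$ is $w\cdot\lambda=-w(-\lambda)$. So
$s_0\cdot\lambda=(-1-\lambda_1,\lambda_2,\ldots,\lambda_n)$.

\begin{lem}[wall crossing]\label{lem:wall}
Write $\alpha_i^\vee(w_\lambda v-\lambda)=m-\langle\beta,v\rangle$, and call
$\langle\beta,v\rangle=m$ the $i$-th wall of $A_\lambda$. Then
$z_i(\lambda)=q^m\gamma^\beta$. If $m\neq0$, the alcove across this wall is
$A_{s_i\cdot\lambda}$, and $y(s_i\cdot\lambda)=s_iy(\lambda)$. If $m=0$,
then $s_i\cdot\lambda=\lambda$ and $C_i(\lambda)=0$.
\end{lem}

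\begin{proof}
The first assertion follows from
$y(\lambda)^\nu=q^{\langle\nu,\lambda\rangle}\gamma^{w_\lambda^{-1}\nu}$.
The alcove across the wall is
$w_\lambda^{-1}(\lambda+s_iA_0)=(\bar s_iw_\lambda)^{-1}(s_i\cdot\lambda+A_0)$.
If $m\neq0$, it lies in $\CC$. Hence $w_{s_i\cdot\lambda}=\bar s_iw_\lambda$,
which gives the second assertion. If $m=\alpha_i^\vee(-\lambda)$ is zero,
then $s_i\cdot\lambda=\lambda$ and the wall bounds $\CC$. So $z_i(\lambda)$
is $t^{-1}$ for $i<n$ and $1/a^*$ for $i=n$, and $C_i(\lambda)=0$.
\end{proof}

If $m>0$, we call $\lambda\to\lambda'=s_i\cdot\lambda$ an \emph{ascent} and
its reverse a \emph{descent}. An ascent crosses the wall away from the
origin, and $\lambda'\succ\lambda$. Following a minimal gallery, every
$\lambda$ is reached from $0$ by ascents.

The monomial $z=z_i(\lambda)$ of an ascent depends only on the wall. All
walls meeting $\CC$ appear in the following table, where $p<p'$ and
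$m\in\Z_{\geq1}$.
\[
\begin{array}{l|l|l|l}
\text{wall}&z&\text{pole factor}&\text{zero factors}\\ \hline
v_p-v_{p'}=m&q^mt^{p'-p}&1-z&1-t^{\pm1}z\\
v_p+v_{p'}=m&q^mt^{2n-p-p'}a^{*2}&1-z&1-t^{\pm1}z\\
v_p=m&q^mt^{n-p}a^*&1-z^2&1-a^{*\pm1}z,\ \ 1-b^{*\pm1}z\\
v_p=m-\frac12&q^{m-1/2}t^{n-p}a^*&1-z^2&1-(q^{-1/2}c^*)^{\pm1}z,\\
&&&1-(q^{-1/2}d^*)^{\pm1}z
\end{array}
\]
Up to a monomial, $C_i(\lambda)$ is the product of the zero factors with the
plus sign, divided by the pole factor. The minus sign gives
$C_i(\lambda')$ in the same way.

Let $\chi(f)=f(t^{1-n}a^{-1},\ldots,t^{-1}a^{-1},a^{-1})$ and
$e_\lambda=\chi(E_\lambda)$. The map $\chi$ is denoted $\chi_0^*$ in
\cite{Ka2}. The next proposition is known \cite{Sa,St}. We prove it in
order to fix the normalization.

\begin{prop}\label{prop:int}
For an ascent $\lambda\to\lambda'=s_i\cdot\lambda$ there is a monomial
$\kappa\in\mathcal A$ with
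\begin{equation}\label{up}
\phi_iE_\lambda=\kappa E_{\lambda'},\qquad
\phi_iE_{\lambda'}=\kappa^{-1}C_i(\lambda)C_i(\lambda')E_\lambda,\qquad
\kappa e_{\lambda'}=C_i(\lambda)e_\lambda .
\end{equation}
All $e_\mu$ are non-zero. For all $i$ and $\mu$, the polynomials
$\EE_\mu=E_\mu/e_\mu$ satisfy
\begin{equation}\label{norm}
\phi_i\EE_\mu=C_i(\mu)\EE_{s_i\cdot\mu},\qquad
T_i'\EE_\mu=C_i(\mu)(\EE_{s_i\cdot\mu}-\EE_\mu).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{phi}, $\phi_iE_\lambda=\kappa E_{\lambda'}$, where $\kappa$ is the
coefficient of $x^{\lambda'}$ in $T_i'E_\lambda$. The exponents of
$T_ix^\mu$ lie on the segment from $\mu$ to $\bar s_i\mu$. Comparing norms,
only the terms $x^\lambda$ and $x^{\bar s_i\lambda}$ of $E_\lambda$ can
contribute to the coefficient of $x^{\bar s_i\lambda}$ in $T_iE_\lambda$.

For $i\geq1$ the second term is absent, and the first gives
$\kappa=t_i^{1/2}$. For $i=0$ we have $\lambda_1\geq0$ and
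$U_nE_\lambda=y(\lambda)_1^{-1}x_1^{-1}T_0E_\lambda$. The coefficient of
$x_1^{-m}$ is $q^mt_0^{1/2}$ in $T_0x_1^m$ for $m\geq0$, and it is $0$ in
$T_0x_1^{-m}$ for $m>0$. So $\kappa=q^{\lambda_1}t_0^{1/2}/y(\lambda)_1$.
The second formula in \eqref{up} now follows from \eqref{phi}.

Since $\chi(G_i)=0$ for $i\geq1$, we have $\chi\circ T_i=t_i^{1/2}\chi$ for
these $i$. The formula for $U_n$ then gives $\chi\circ U_n=u_n^{1/2}\chi$.
So $\chi\circ T_i'=0$ for all $i$, that is,
$\chi(\phi_iE_\mu)=C_i(\mu)e_\mu$. This gives the third formula in
\eqref{up}, and $e_\mu\neq0$ follows by induction from $e_0=1$. Finally,
$\phi_i\EE_\mu$ is a multiple of a single $\EE_\nu$, with
$\nu=s_i\cdot\mu$ if $s_i\cdot\mu\neq\mu$. Applying $\chi$ shows that the
multiple is $C_i(\mu)$, which is zero if $s_i\cdot\mu=\mu$.
\end{proof}

\section{Specialization of parameters}

A \emph{specialization} is a $\mathbb C$-algebra homomorphism from
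$\mathcal A$ to a field $\F$. The $T_i$ preserve $\mathcal A[x^{\pm1}]$, so
they act on $P_\F=\F[x^{\pm1}]$. An element of $\K$ or $P$ is
\emph{regular} if its coefficients lie in the localization of $\mathcal A$
at the kernel. We use the same symbol for its specialization.

\begin{defn}
A wall in the table is \emph{singular} if its pole factor vanishes in $\F$.
It is \emph{special} if its pole factor or one of its zero factors
vanishes, and \emph{ordinary} otherwise.
\end{defn}

\subsection{Leading exponents and convexity}

Order $\Z^n$ totally by comparing the pairs $(\lambda^+,\lambda)$
lexicographically. This order refines $\prec$, and every element has
finitely many predecessors. For a subrepresentation $I\subset P_\F$, let
$\Lead(I)$ be the set of leading exponents of its non-zero elements. Let
$I[\xi]$ be its generalized $Y$-eigenspace of weight $\xi$. By
triangularity,
\begin{equation}\label{dim}
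\dim I[\xi]=\#\{\lambda\in\Lead(I)\ ;\ y(\lambda)=\xi\text{ in }\F^n\}.
\end{equation}

We call $\lambda$ \emph{simple} if no other element of $\Z^n$ has the same
specialized weight. In that case $E_\lambda$ is regular. Indeed, it is
obtained from $x^\lambda$ by applying one operator
$(Y_j-y(\mu)_j)/(y(\lambda)_j-y(\mu)_j)$ for each $\mu\prec\lambda$, and $j$
can be chosen so that the denominator is non-zero in $\F$. Moreover, by
\eqref{dim}, a simple $\lambda$ lies in $\Lead(I)$ if and only if
$E_\lambda\in I$.

\begin{lem}[shift]\label{lem:shift}
If $\lambda\in\Lead(I)$ and $\nu$ is a partition, then
$\lambda+w_\lambda\nu\in\Lead(I)$, and
$v(\lambda+w_\lambda\nu)=v(\lambda)+\nu$.
\end{lem}

\begin{proof}
The formula holds because $v(\lambda)+\nu\in\CC$. Put $\nu'=w_\lambda\nu$,
and let $f\in I$ have leading exponent $\lambda$. For any other exponent
$\mu$ of $f$, we have lexicographically
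\[
(\mu+\nu')^+\leq\mu^++\nu\leq\lambda^++\nu=(\lambda+\nu')^+ .
\]
If equality holds throughout, then $\mu^+=\lambda^+$. Then $\mu$ precedes
$\lambda$ lexicographically, and so $\mu+\nu'$ precedes $\lambda+\nu'$.
Hence $x^{\nu'}f\in I$ has leading exponent $\lambda+\nu'$.
\end{proof}

\begin{lem}[convexity]\label{lem:convex}
Let $\Omega\subset\CC$ be an open convex set which meets no special wall
and contains a simple element. Then every $\lambda\in\Omega$ is simple. If
$\Lead(I)$ meets $\Omega$, then $E_\lambda\in I$ for all
$\lambda\in\Omega$.
\end{lem}

\begin{proof}
Suppose that the $i$-th wall of $A_\lambda$ is ordinary. By \eqref{phi},
$\phi_i$ maps $I[y(\lambda)]$ to $I[y(s_i\cdot\lambda)]$ and back, and
$\phi_i^2$ is invertible on both spaces. So they have the same dimension.
A generic segment in $\Omega$ joins any two alcoves meeting $\Omega$ and
crosses only ordinary walls, one at a time. Hence $\dim I[y(\lambda)]$ is
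constant on $\Omega$. Apply this first to $P_\F$ and then to $I$, using
\eqref{dim}.
\end{proof}

\begin{prop}[$Y$-semisimplicity]\label{prop:ss}
(i) If no wall is singular, then all $E_\lambda$ are regular, so $P_\F$ is
$Y$-semisimple. If moreover $S\subset\Z^n$ is closed under all ascents and
under descents across ordinary walls, then the $E_\lambda$ $(\lambda\in S)$
span a subrepresentation.

(ii) If some wall is singular and none of its zero factors vanishes, then
$P_\F$ is not $Y$-semisimple.
\end{prop}

\begin{proof}
(i) The formula $\kappa E_{\lambda'}=(T_i'+C_i(\lambda))E_\lambda$ gives
regularity by induction. For a descent across a special wall, the
coefficient $C_i(\lambda)C_i(\lambda')$ in \eqref{up} vanishes. So the span
is stable under the $T_i'$ and the $Y_j^{\pm1}$.

(ii) Let the wall be the $i$-th wall of $A_\lambda$. Then
$z=z_i(\lambda)=\pm1$. Take an eigenvector $f$ of weight $y(\lambda)$, and
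apply \eqref{lus} with $g=z_i$. The Laurent polynomial
$C_i\cdot(z_i^{-1}-z_i)$ does not vanish at $y(\lambda)$. So
$(z_i(Y)-z)T_i'f$ is a non-zero multiple of $f$, while $(z_i(Y)-z)f=0$.
\end{proof}

\subsection{Generic and exclusive parameters}

\begin{proof}[Proof of Theorem \ref{main} (i)]
We have $t^jq^m\neq1$ for $0\leq j\leq n$ and $m\geq1$, because $t^jq^m-1$
is a product of polynomials \eqref{tq}. Up to sign, every factor in the
table is of this form or is one of \eqref{aa}--\eqref{ad}. So all walls are
ordinary.

Let $\lambda\neq0$ and $w_\lambda\epsilon_1=\sigma\epsilon_j$, so that
$|\lambda_j|\geq1$. Then $(y(\lambda)_j/y(0)_j)^\sigma$ is
$q^{|\lambda_j|}t^{j-1}$ or $q^{|\lambda_j|}t^{2n-1-j}a^{*2}$, and neither
equals $1$. Thus $0$ is simple. By Lemma \ref{lem:convex} for $\Omega=\CC$,
all $E_\lambda$ are regular and lie in every non-zero subrepresentation.
\end{proof}

From now on the specialization is exclusive, so $\F=\K_s$ is the field of
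fractions of $\mathcal A/s\mathcal A$. It has transcendence degree $5$.
Hence the monomials which become roots of unity form a group of rank one:
\begin{itemize}
\item[(R)] up to sign, each of them is a rational power of the monomial
occurring in the chosen polynomial \eqref{tq}--\eqref{ad}.
\end{itemize}
In the case \eqref{tq}, it follows that $t^jq^m=1$ if and only if
$(j,m)\in\Z\,(k+1,\ell)$. The next lemma is read off from (R) and the table.

\begin{lem}[special walls]\label{lem:list}
Let $j$ run over the positive integers.

(a) In the case \eqref{tq} with $k+1\geq1$, the singular walls are
$v_p-v_{p'}=j\ell$ with $p'-p=j(k+1)$. The other special walls are
$v_p-v_{p'}=j\ell$ with $p'-p=j(k+1)\pm1$, and $v_p=j\ell$ with
$n-p=j(k+1)$.

(b) In the case \eqref{tq} with $k+1=0$, the special walls are
$v_p-v_{p+1}=j\ell$ $(1\leq p\leq n)$. None of them is singular.

(c) In the case \eqref{aa}, the walls $v_p+v_{p'}=\ell$ with $p\leq p'$ and
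$p+p'=2n-k-1$ are singular. There is at least one such wall.

(d) In the cases \eqref{ab}--\eqref{ad}, the only special wall is
$v_i=\ell'$, where $\ell'=\ell$ for \eqref{ab} and $\ell'=\ell-\frac12$ for
\eqref{ac} and \eqref{ad}. It is not singular.

In all cases, no zero factor of a singular wall vanishes.
\end{lem}

Proposition \ref{prop:ss} now gives the following.

\begin{cor}\label{cor:ss}
$P^s$ fails to be $Y$-semisimple exactly in the case \eqref{aa} and in the
case \eqref{tq} with $1\leq k+1<n$.
\end{cor}

\subsection{Modified polynomials}

For each $\lambda\neq0$, choose one ascent ending at $\lambda$. The
following theorem proves Theorem \ref{main} (ii).

\begin{thm}[construction of a basis]
Define $\bar E_\lambda=e_\lambda\sum_\mu m_{\lambda\mu}\EE_\mu$ recursively
as follows. Put $\bar E_0=1$. For a chosen ascent
$\lambda\to\lambda'=s_i\cdot\lambda$, put
\begin{equation}\label{rec}
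\bar E_{\lambda'}=e_{\lambda'}\sum_\mu m_{\lambda\mu}\,\rho_\mu\,
(\EE_{s_i\cdot\mu}-\varepsilon\,\EE_\mu),\qquad
\rho_\mu=\frac{C_i(\mu)}{C_i(\lambda)}\Big|_{s=0},
\end{equation}
where $\varepsilon=1$ if the wall crossed is singular, and $\varepsilon=0$
otherwise. Then each $\rho_\mu$ occurring here is a well-defined rational
number. The $\bar E_\lambda$ are regular, have the form \eqref{mod}, and
specialize to a basis of $P^s$ consisting of generalized $Y$-eigenfunctions.
\end{thm}

\begin{proof}
Let $R$ be the completion of the discrete valuation ring
$\mathcal A_{(s)}$. It contains $\Q$. For a weight $\xi$ of $P^s$, let
$\Lambda_\xi$ be the set of polynomials with coefficients in $R$ which are
combinations, over the field of fractions of $R$, of the $E_\mu$ with
$y(\mu)|_{s=0}=\xi$. It is a union of $Y$-stable $R$-modules of finite
rank, on which each $Y_j$ is congruent modulo $s$ to $\xi_j$ plus a
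nilpotent operator.

Put $\xi=y(\lambda)|_{s=0}$, and assume inductively that
$\bar E_\lambda\in\Lambda_\xi$. The operator $C_i(Y)$ is a monomial in the
parameters times factors $(1-M)^{\pm1}$, where each $M$ is a monomial in
the parameters and $Y$. If $M(\xi)\neq1$, then $1-M$ is an automorphism of
$\Lambda_\xi$. If $M(\xi)=1$, then every power series in $M-1$ with
rational coefficients converges on $\Lambda_\xi$. In particular $\log M$ is
defined, and $(1-M)/\log M$ is an automorphism. Thus
\[
C_i(Y)=Q\,L,\qquad L=\prod_{M(\xi)=1}(\log M)^{\pm1},
\]
where $Q$ is an automorphism of $\Lambda_\xi$. The eigenvalues $Q(\mu)$ of
$Q$ on the $E_\mu$ are units, all congruent modulo $s$. By (R), all the
numbers $\log M(\mu)$ lie in a single one-dimensional $\Q$-subspace of $R$.
Also $L(\lambda)\neq0$, since $C_i(\lambda)\neq0$. Hence
$\rho_\mu=L(\mu)/L(\lambda)\in\Q$.

Put $\psi=\phi_iQ^{-1}$ if $\varepsilon=0$, and $\psi=T_i'Q^{-1}$ if
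$\varepsilon=1$. In the first case the denominator of $C_i$ is invertible
on $\Lambda_\xi$, and in the second case $s_i\xi=\xi$. By \eqref{norm},
\[
\psi\,\EE_\mu=L(\mu)(\EE_{s_i\cdot\mu}-\varepsilon\,\EE_\mu).
\]
So in both cases $\psi$ maps $\Lambda_\xi$ to $\Lambda_{s_i\xi}$. Since
$\kappa e_{\lambda'}=Q(\lambda)L(\lambda)e_\lambda$, formula \eqref{rec}
says that $\bar E_{\lambda'}=\kappa^{-1}Q(\lambda)\,\psi\bar E_\lambda$.
Hence $\bar E_{\lambda'}\in\Lambda_{s_i\xi}$. As its coefficients lie in
$\K$, it is regular.

It remains to check triangularity. Give $\Z^n=W\cdot0=W/W_0$ the Bruhat
order, for which ascents go up. By \eqref{rec} and the subword property,
$m_{\lambda\lambda}=1$, and every other $\mu$ with $m_{\lambda\mu}\neq0$ is
below $\lambda$ in the Bruhat order. This order is generated by reflecting
a point $\lambda$ in a wall which separates it from $-A_0$. If the wall
contains the origin, the image lies in $W_0\lambda$ and is $<\lambda$.
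Otherwise the image is an interior point of a segment joining two points of
$W_0\lambda$. In both cases it is $\prec\lambda$. Hence $\bar E_\lambda$ is
$x^\lambda$ plus lower terms, and these polynomials specialize to a basis.
\end{proof}

\section{Polynomial representations for specialized parameters}

By Corollary \ref{cor:ss}, only the assertions on subrepresentations in
Theorem \ref{main} remain to be proved.

\subsection{The case $t^{k+1}q^{r-1}=1$ $(k+1\geq2)$}

\begin{defn}[wheel condition, admissibility]
A \emph{wheel} is a cycle of $k+1$ positive roots
\[
\beta_j=\sigma_j\epsilon_{i_j}-\sigma_{j+1}\epsilon_{i_{j+1}}+n_j\delta
\qquad(j\in\Z/(k+1)\Z)
\]
with distinct indices $i_j$, signs $\sigma_j$, and $\sum_jn_j=\ell$. Its
\emph{locus} is given by the equations $tx^{\beta_j}=1$. Let $I_m$ be the
ideal of polynomials which vanish on the common locus of any $m$ wheels
with disjoint sets of indices.

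We call $\lambda$ \emph{admissible} if
$v(\lambda)_p-v(\lambda)_{p+k}>\ell$ for $1\leq p\leq n-k$.
\end{defn}

These are the definitions of \cite[\S4.2]{Ka2}. The conditions imposed
there on signs and indices express the positivity of $\beta_j$ in the first
definition, and the sign of $\sigma\eta_j-\sigma'\eta_{j'}$ in the second.

\begin{prop}
The ideals $I_m$ are subrepresentations, and
$0\neq I_1\subsetneq\cdots\subsetneq I_N\neq P^s$.
\end{prop}

\begin{proof}
There are finitely many wheels. Since $t^{k+1}q^\ell=1$, the common locus
$Z$ of $m\leq N$ disjoint wheels is a translate of a subtorus of dimension
$n-mk$. This gives the chain of strict inclusions.

The monomial $x^{\alpha_i}$ is not identically $1$ on $Z$. Indeed, if it is
constant there, its value is $t^jq^{j'}$ with $0<|j|\leq k$. So $G_i$ is
defined on a dense subset of $Z$. If $\alpha_i$ belongs to one of the $m$
wheels, then $G_i$ vanishes on $Z$. Otherwise $s_i$ carries these wheels to
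$m$ disjoint wheels, because it permutes the positive roots other than
$\alpha_i$. Then $s_if$ vanishes on $Z$ for $f\in I_m$. In both cases
$T_if$ vanishes on $Z$ by \eqref{T}.
\end{proof}

\begin{thm}
For admissible $\lambda$, the polynomials $E_\lambda$ are regular and form
a basis of $I_1$. Every non-zero subrepresentation contains $I_1$. In
particular, $I_1$ is irreducible and $Y$-semisimple.
\end{thm}

\begin{proof}
For $1\leq p\leq n-k$, put $J_p=\{p,\ldots,p+k-1\}$, and put
$J_0=\emptyset$. Let $\mu^p$ be the partition whose gaps
$\mu^p_j-\mu^p_{j+1}$ $(1\leq j\leq n)$ are $0$ for $j\in J_p$ and $n\ell+1$
otherwise. Consider the open convex sets
\begin{align*}
\Omega_0&=\{v\in\CC\ ;\ v_p-v_{p+k}>\ell\text{ for all }1\leq p\leq n-k\},\\
\Omega_p&=\{v\in\CC\ ;\ v_p-v_{p+k}<\ell,\
v_j-v_{j+1}>n\ell\text{ for all }j\notin J_p\}\qquad(p\geq1).
\end{align*}
Thus $\lambda\in\Omega_0$ means that $\lambda$ is admissible. We have
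$\mu^p\in\Omega_p$ for all $p\geq0$.

\emph{Step 1. Lemma \ref{lem:convex} applies to each $\Omega_p$.}
By Lemma \ref{lem:list} (a), a special wall has the form
$v_i-v_{i'}=j\ell$ with $i'-i\geq jk$, or $v_i=j\ell$ with $n-i\geq jk$,
where $1\leq j\leq n$. On $\Omega_0$ the left hand side exceeds $j\ell$. On
$\Omega_p$ with $p\geq1$, it is either less than $\ell$ or greater than
$n\ell$. So these sets meet no special wall.

Next we show that $\mu=\mu^p$ is simple. Let $y(\lambda)=y(\mu)$.
Comparing powers of $a^*$ shows that $w_\lambda$ is a permutation, say
$w_\lambda\epsilon_{\pi(i)}=\epsilon_i$. Then
\[
(i-\pi(i),\ \lambda_i-\mu_i)=j_i\,(k+1,\ \ell)
\]
with integers $j_i$, and $|j_i|<n/2$. Hence $\mu_i>\mu_{i'}$ implies
$\lambda_i>\lambda_{i'}$, and so $\pi(i)<\pi(i')$. Thus $\pi$ preserves
each block of equal parts of $\mu$. This gives $|i-\pi(i)|\leq k$, so
$j_i=0$ and $\lambda=\mu$.

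\emph{Step 2. A non-zero subrepresentation $I$ contains $E_\lambda$ for
every admissible $\lambda$.}
By Lemma \ref{lem:shift} with $\nu=\mu^0$, the set $\Lead(I)$ meets
$\Omega_0$. Now apply Lemma \ref{lem:convex}.

\emph{Step 3. Every $\lambda\in\Lead(I_1)$ is admissible.}
Suppose not. Since $v(\lambda)$ lies on no wall, we have
$v(\lambda)_p-v(\lambda)_{p+k}<\ell$ for some $p$. By Lemma
\ref{lem:shift} with $\nu=\mu^p$, the set $\Lead(I_1)$ meets $\Omega_p$. By
Lemma \ref{lem:convex}, $E_\mu\in I_1$ for $\mu=\mu^p$.

The roots $\alpha_p,\ldots,\alpha_{p+k-1}$ and
$\epsilon_{p+k}-\epsilon_p+\ell\delta$ form a wheel, whose locus is
$x_{p+j}=t^jx_p$ $(1\leq j\leq k)$. Let $x^\nu$ be a term of $E_\mu$ whose
restriction to this locus is proportional to that of $x^\mu$. Then
$\nu-\mu$ is supported on $\{p,\ldots,p+k\}$ and has sum zero. Since $\mu$
is constant on this set,
\[
\|\nu\|^2=\|\mu\|^2+\|\nu-\mu\|^2 .
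\]
But $\|\nu\|\leq\|\mu\|$, so $\nu=\mu$. Hence the term $x^\mu$ cannot
cancel, and $E_\mu$ does not vanish on the locus. This is a contradiction.

By Step 2, $I_1$ contains the $E_\lambda$ with $\lambda$ admissible. By
Step 3 and induction on the leading exponent, they span it.
\end{proof}

\subsection{Preliminaries for \S\ref{sec:tq} and \S\ref{sec:aa}}

Let $s$ divide $tq^\ell-1$ or \eqref{aa}, and let $\F$ now denote an
algebraic closure of $\K_s$. Let $\Gamma\subset\F^\times$ be the group
generated by $q$ and $t$. By (R), $q$ is not a root of unity. Moreover
\begin{equation}\label{ee}
ee'\notin\Gamma\qquad\text{for all }e,e'\in\{a,b,c,d\},
\end{equation}
because $ee'$ involves $u_n$ or involves exactly one of $t_0$ and $t_n$.

Suppose that $P^s$ is reducible. Then $P_\F$ has a non-zero proper
subrepresentation $I$. By the Nullstellensatz, its elements have a common
zero $\zeta\in(\F^\times)^n$. Let $\OO$ be the local ring at $\zeta$. For an
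alcove $A=wA_0$, put $I_A=(wI)\OO$. Thus $I_{A_0}\neq\OO$. We derive a
contradiction in both cases.

We call a root $\alpha$ \emph{blocked} if $N_\alpha(\zeta)=0$. There are
finitely many blocked roots. For a blocked root,
\begin{equation}\label{blocked}
\begin{aligned}
&\zeta_j^{\sigma'}\in t\zeta_i^{\sigma}q^\Z
&&\text{if its gradient is }\sigma\epsilon_i-\sigma'\epsilon_j,\\
&\zeta_i^{-\sigma}\in\{a,b,c,d\}\,q^\Z
&&\text{if its gradient is }2\sigma\epsilon_i .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:local}
(i) For alcoves $A$ and $B$, let $N_{A,B}$ be the product of the $N_\alpha$
over the roots positive on $A$ and negative on $B$. Then
$N_{A,B}I_B\subset I_A$.

(ii) For every alcove $A$ and every non-empty open cone $K\subset\R^n$,
there is $\nu\in K\cap\Z^n$ with $I_{A+\nu}=\OO$.
\end{lem}

\begin{proof}
(i) Let $A=wA_0$ and $\alpha=w\alpha_i$. Conjugating \eqref{T} by $w$, we
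see that
\begin{equation}\label{stable}
wI\text{ is stable under }N_\alpha(1-x^\alpha)^{-1}(s_\alpha-1).
\end{equation}
Since $wI$ is an ideal, it is stable under $N_\alpha s_\alpha$. So
$N_\alpha I_{s_\alpha A}\subset I_A$. Iterate along a minimal gallery from
$A$ to $B$.

(ii) Translation by $\nu$ sends $f(x)$ to
$f(q^{-\nu_1}x_1,\ldots,q^{-\nu_n}x_n)$. The points
$(q^{-\nu_j}\zeta_j)_j$ with $\nu\in K\cap\Z^n$ are Zariski dense, because
$K\cap\Z^n$ contains arbitrarily large boxes. So a non-zero $f\in wI$ does
not vanish at all of them.
\end{proof}

\subsection{The case $tq^{r-1}=1$}\label{sec:tq}

We use Demazure's identity \cite[\S5]{De}. Let $\Phi$ be a finite reduced
root system with positive roots $\Phi^+$. Put
\[
\Delta=\prod_{\beta\in\Phi^+}(1-x^\beta),\qquad
\pi_\beta f=\frac{f-x^\beta s_\beta f}{1-x^\beta}.
\]
If $s_{\beta_1}\cdots s_{\beta_l}$ is a reduced expression of the longest
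element of the Weyl group $W(\Phi)$, then
$\pi_{\beta_1}\cdots\pi_{\beta_l}f=\sum_{w\in W(\Phi)}w(f/\Delta)$. In
particular,
\begin{equation}\label{dem}
\pi_{\beta_1}\cdots\pi_{\beta_l}\Delta=|W(\Phi)| .
\end{equation}

\begin{thm}
If $s$ divides $tq^\ell-1$, then $P^s$ is irreducible.
\end{thm}

\begin{proof}
By (R), the elements $q,a,b,c,d$ are multiplicatively independent. So there
is a homomorphism $h:\F^\times\to\R$ with $h(q)=1$ which is negative at
$a,b,c,d$. Put $v=(h(\zeta_1),\ldots,h(\zeta_n))$. Then
$\alpha(v)=h(\zeta^\alpha)$ for every root $\alpha$. As $h(t)=-\ell<0$,
every blocked root is positive at $v$. The set
$\Phi=\{\beta\ ;\ \zeta^\beta=1\}$ consists of roots vanishing at $v$. It
is a finite root system, and its reflections fix $\zeta$.

Call an alcove \emph{central} if its closure contains $v$. Blocked roots
are positive on a central alcove $A$. So $N_{B,A}$ is a unit of $\OO$, and
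$I_A\subset I_B$, for every alcove $B$. Therefore $J=I_A$ does not depend
on the central alcove $A$, and $J\subset I_{A_0}\neq\OO$.

Each $\beta\in\Phi$ is of the form $w\alpha_i$ with $wA_0$ central, because
its wall passes through $v$. It is not blocked, because $\beta(v)=0$. By
\eqref{stable} and the Leibniz rule, $J$ is stable under
$(1-x^\beta)^{-1}(s_\beta-1)$. Hence it is stable under $\pi_\beta$.

By \eqref{ee} and \eqref{blocked}, no two long blocked roots have opposite
gradients. So their gradients are all positive on some open orthant $K$.
Take a central alcove $A$, and choose $\nu\in K\cap\Z^n$ such that
$B=A+\nu$ satisfies $I_B=\OO$. Then $N_{A,B}\in J$.

The long blocked roots are positive on $B$. So the non-unit factors of
$N_{A,B}$ come from short blocked roots $\alpha$ which are negative on $B$.
For such a root, $N_\alpha=1-x^\beta$, where $\beta=\alpha-\ell\delta$ lies
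in $\Phi$ and is negative on $B$. Let $\Phi^+$ be the set of all
$\beta\in\Phi$ which are negative on $B$. Then $N_{A,B}$ divides $\Delta$
in $\OO$, so $\Delta\in J$. By \eqref{dem}, $J$ contains a non-zero
integer. This contradicts $J\neq\OO$.
\end{proof}

\subsection{The case $t^{k+1}q^{r-1}a^{*2}=1$}\label{sec:aa}

\begin{thm}
If $s$ divides \eqref{aa}, then $P^s$ is irreducible.
\end{thm}

\begin{proof}
By (R), $q$ and $t$ are multiplicatively independent. Take a homomorphism
$\F^\times\to\R$ with $q\mapsto0$ and $t\mapsto-1$. Subtract a large
constant from it on $\{a,b,c,d\}\Gamma$, and add the same constant on the
set of inverses. The two sets are disjoint by \eqref{ee}. We obtain a
function $h$ which is negative at $a,b,c,d$ and satisfies
\[
h(u^{-1})=-h(u),\qquad h(qu)=h(u),\qquad h(tu)=h(u)-1 .
\]
By \eqref{blocked}, the gradient of every blocked root is positive at
$(h(\zeta_1),\ldots,h(\zeta_n))$. So all these gradients are positive on a
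non-empty open cone $K$.

Choose $\nu\in K\cap\Z^n$ with $I_{A_0+\nu}=\OO$. A blocked root which is
positive on $A_0$ is also positive on $A_0+\nu$. Hence $N_{A_0,A_0+\nu}$ is
a unit. Lemma \ref{lem:local} (i) gives $I_{A_0}=\OO$, a contradiction.
\end{proof}

\subsection{The cases (\ref{ab}), (\ref{ac}) and (\ref{ad})}

Let $v_i=\ell'$ be the special wall of Lemma \ref{lem:list} (d). Let
$y^*(\mu)$ be obtained from $y(\mu)$ by replacing $a^*$ with $a$.

\begin{thm}
The span $V$ of the $E_\lambda$ with $v(\lambda)_i>\ell'$ is the only
non-zero proper subrepresentation of $P^s$. For the plus sign,
\[
V=\{f\in P^s\ ;\ f(y^*(\mu)^{-1})=0\text{ whenever }v(\mu)_i<\ell'\}.
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:ss} (i), $V$ is a subrepresentation. It is proper
because $v(0)_i<\frac12\leq\ell'$. By (R), the elements $q,t,a^*$ are
multiplicatively independent, so every $\lambda$ is simple. Thus Lemma
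\ref{lem:convex} applies to both sides of the special wall. By Lemma
\ref{lem:shift}, a non-zero subrepresentation $I$ has a leading exponent
with $v_i>\ell'$, so $I\supset V$. If $I\neq V$, then it also has a leading
exponent with $v_i<\ell'$, so $I=P^s$.

Now let the sign be plus, and let $V'$ be the vanishing ideal in the
statement. It does not contain $1$. It is non-zero, because
$v(\mu)_n<\ell'$ forces some coordinate of $y^*(\mu)$ into the finite set
$\{q^ma^{\pm1};|m|\leq\ell\}$. By \eqref{T} and Lemma \ref{lem:wall},
\[
\bigl((T_j-t_j^{1/2})f\bigr)(y^*(\mu)^{-1})
=C_j(\mu)^*\bigl(f(y^*(s_j\cdot\mu)^{-1})-f(y^*(\mu)^{-1})\bigr).
\]
The coefficient is regular, since $q,t,a$ are multiplicatively independent
by (R). Suppose that $v(\mu)_i<\ell'<v(s_j\cdot\mu)_i$. Then $C_j(\mu)$ has
the chosen polynomial \eqref{ab}, \eqref{ac} or \eqref{ad} as a factor of
its numerator. This polynomial is fixed by $*$, so $C_j(\mu)^*$ vanishes at
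$s=0$. Hence $V'$ is a subrepresentation, and $V'=V$ by uniqueness.
\end{proof}

\begin{rem}
For $i=1$ the grid is finite, as in \cite{vDSt}. In the cases \eqref{ac}
and \eqref{ad}, the condition $v(\lambda)_i>\ell'$ simply says that
$\lambda_i^+\geq r-1$. The extra sign condition printed in
\cite[\S4.8]{Ka2} should be dropped. For instance, if $t^{n-1}ac=1$, then
$V$ is the kernel of $\chi$ and has codimension one.
\end{rem}

\subsection{The case $q^{r-1}=1$}

Here $q$ has order $\ell$. By Lemma \ref{lem:list} (b), the special walls
cut $\CC$ into the boxes
\[
B_\mu=B_0+\ell\mu,\qquad
B_0=\{v\ ;\ 0<v_p-v_{p+1}<\ell\text{ for }1\leq p\leq n\},
\]
where $\mu$ runs over the partitions of length $\leq n$. Let $V_{\geq\mu}$
be the span of the $E_\lambda$ with $\lambda\in B_{\mu'}$ for some
$\mu'\geq\mu$. Put $V_\mu'=V_{\geq\mu}/\sum_{\mu'>\mu}V_{\geq\mu'}$.

\begin{thm}
The $V_{\geq\mu}$ are subrepresentations, and
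$V_{\geq\mu}\subset V_{\geq\nu}$ if and only if $\mu\geq\nu$. The $V_\mu'$
are irreducible and mutually isomorphic. Every irreducible subquotient of
$P^s$ is finite dimensional.
\end{thm}

\begin{proof}
An ascent across a special wall adds some $\epsilon_1+\cdots+\epsilon_p$ to
the label $\mu$ of the box. So $V_{\geq\mu}$ is a subrepresentation by
Proposition \ref{prop:ss} (i). The criterion for inclusion is clear from
the definition.

The box $B_\mu$ is convex and meets only ordinary walls, and
$\ell\mu\in B_\mu$. By \eqref{up}, $e_{\ell\mu}/e_\lambda$ is therefore
regular and non-zero at $s=0$ for $\lambda\in B_\mu$. So the elements
$F_\lambda=e_{\ell\mu}\EE_\lambda$ $(\lambda\in B_\mu)$ give a basis of
$V_\mu'$. By \eqref{up} and \eqref{norm}, we have in $V_\mu'$
\begin{equation}\label{box}
\bigl(T_i'+C_i(\lambda)\bigr)F_\lambda=
\begin{cases}
0&\text{if the $i$-th wall of $A_\lambda$ bounds }B_\mu,\\
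C_i(\lambda)F_{s_i\cdot\lambda}\neq0&\text{otherwise.}
\end{cases}
\end{equation}

By (R), the weight $y(\lambda)$ determines $w_\lambda$ and $\lambda$ modulo
$\ell\Z^n$. Hence it determines $v(\lambda)$ modulo $\ell\Z^n$. Distinct
points of $B_\mu$ are incongruent modulo $\ell\Z^n$, so the $F_\lambda$
have distinct weights. A non-zero subrepresentation of $V'_\mu$ thus
contains one $F_\lambda$, and by \eqref{box} it contains all of them.

Translation by $\ell\mu$ carries each alcove $A_\lambda\subset B_0$ to
$A_{\lambda+\ell w_\lambda\mu}\subset B_\mu$. It preserves the weights and
the numbering of the walls. By \eqref{box}, it gives an isomorphism
$V_0'\cong V_\mu'$.

Finally, the ring
$\mathcal Z=\K_s[x_1^{\pm\ell},\ldots,x_n^{\pm\ell}]^{W_0}$ is fixed by $W$,
so it commutes with the $T_i$. Moreover $P^s$ is a finitely generated
$\mathcal Z$-module, and so is any irreducible subquotient $M$. By
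Nakayama's lemma, $\mathfrak mM\neq M$ for some maximal ideal $\mathfrak m$
of $\mathcal Z$. Then $\mathfrak mM=0$, so $M$ is finite dimensional.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}\label{rem:q}
For every maximal ideal $\mathfrak m$ of $\mathcal Z$, the representation
$P^s/\mathfrak mP^s$ is non-zero and finite dimensional. So it has an
irreducible quotient, which is annihilated by $\mathfrak m$. Different
ideals $\mathfrak m$ give non-isomorphic quotients. The isomorphism
statement for the $V'_\mu$ therefore does not extend to all irreducible
subquotients of $P^s$.
\end{rem}

\end{document}
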